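\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\K}{\mathbf{K}}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\gl}{\mathrm{G}}
\newcommand{\sn}{\mathfrak{S}_n}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Symmetric tensors and the commuting scheme:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of F.~Vaccarino's theorems on commuting matrices and multisymmetric functions. Over any commutative ring, one determinant identity produces a spanning set for the algebra of characteristic coefficients of generic commuting matrices. Restriction to diagonal matrices carries this set to the basis of orbit sums, and so is an isomorphism. Over a field of characteristic zero, Cramer's rule and a count of permutations show that this algebra contains every invariant of the commuting scheme. No result on polynomial laws, generators of invariant rings, trace identities or complete reducibility is assumed.
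\end{abstract}

\section{Introduction}

Fix a commutative ring $\K$ and positive integers $n,m$. We use the notation of \cite{vac}. There are three polynomial rings
\[
P=\K[y_k],\qquad D=\K[x_{ik}],\qquad A=\K[\xi_{kij}]\qquad(1\le i,j\le n,\ 1\le k\le m),
\]
and two $m$-tuples of matrices: $\xi$, with members $\xi_k=(\xi_{kij})_{i,j}$, and $\delta$, with members $\delta_k=\diag(x_{1k},\dots,x_{nk})$. Dividing $A$ by the entries of all the commutators $[\xi_k,\xi_{k'}]$ gives the coordinate ring $A_P$ of the commuting scheme. Over $A_P$ the tuple $\xi$ becomes a commuting tuple $\xi'$, so a matrix $f(\xi')$ is defined for every $f\in P$. Put
\[
\det\bigl(I_n+uf(\xi')\bigr)=\sum_{k=0}^n\psi_k(f)\,u^k .
\]
Up to sign, the $\psi_k(f)$ are the coefficients of the characteristic polynomial of $f(\xi')$. As $k$ and $f$ vary they generate a $\K$-subalgebra $C_P$ of $A_P$.

We identify $P^{\otimes n}$ with $D$, the variable $y_k$ in the $i$-th factor being $x_{ik}$. The algebra $\TS^nP$ of symmetric tensors then becomes the algebra $D^{\sn}$ of multisymmetric functions, where $\sn$ permutes the index $i$. The first main result of \cite{vac} is the following.

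\begin{thm}\label{main1}
There is exactly one $\K$-algebra homomorphism $\alpha:\TS^nP\to A_P$ for which $\alpha(f^{\otimes n})=\det f(\xi')$ holds for all $f$, also after any extension of scalars. It is an isomorphism of $\TS^nP$ onto $C_P$.
\end{thm}

\begin{rem}
In \cite{vac}, the map $\alpha$ comes from N.~Roby's theorem on multiplicative polynomial laws \cite{roby}, and its image is found from the generators of $D^{\sn}$ obtained in \cite{vacms}. We replace both inputs by the single identity \eqref{key} below, and obtain $\alpha$ at the end as the inverse of a restriction map.

For diagonal matrices, the generating function and the induction that we use are those of \cite[\S\S1--2]{vacms}; see also M.~Domokos \cite[\S5]{dom}. The saving comes from making this computation in $A_P$ instead of $D$, where it yields injectivity as well as surjectivity.
\end{rem}

An element $F\in A$ can be evaluated at any $m$-tuple of $n\times n$ matrices over a commutative $\K$-algebra. Restriction to the diagonal is the homomorphism $\Delta:A\to D$, $F\mapsto F(\delta)$. As the $\delta_k$ commute, it descends to $\Delta':A_P\to D$. The group $\gl=\mathrm{GL}(n,\K)$ operates on $A$ by $F\mapsto F(g^{-1}\xi g)$. This action passes to $A_P$ and to $A_P/N_P$, where $N_P$ is the nilradical. The second main result of \cite{vac} concerns the invariants.

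\begin{thm}\label{main2}
\begin{enumerate}
\item[(a)] For every $\K$, one has $\Delta(A^{\gl})=\Delta'(A_P^{\gl})=D^{\sn}$.
\item[(b)] If $\K$ is a field of characteristic zero, $\Delta':A_P^{\gl}\to D^{\sn}$ is an isomorphism.
\item[(c)] If $\K$ is any infinite field, the map $(A_P/N_P)^{\gl}\to D^{\sn}$ induced by $\Delta'$ is an isomorphism.
\end{enumerate}
\end{thm}

\begin{rem}
Part (b) was found independently by Domokos \cite{dom}, and for $m=2$ it is due to W.~L.~Gan and V.~Ginzburg \cite{gg}. Later proofs were given by C.~Procesi \cite{pcomm} and by T.-H.~Chen and B.~C.~Ng\^o \cite{cn}. These proofs for general $m$ all rest on two theorems: linear reductivity of $\gl$, which lifts invariants from $A_P$ to $A$, and the theorem of Procesi and K.~Sibirski\u{\i} \cite{p76,sib} that traces generate $A^{\gl}$. They add Roby's theorem \cite{vac}, the fundamental trace identity \cite{dom,pcomm}, or a construction of P.~Deligne \cite{cn}. We use none of these. Lemma~\ref{traces} writes an invariant of $A_P$ in terms of traces by a direct calculation, starting from an arbitrary representative in $A$. For (c) we keep the degeneration argument of \cite{vac}, which is already elementary.
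\end{rem}

Section~\ref{sec2} is devoted to Theorem~\ref{main1}, and Section~\ref{sec3} to Theorem~\ref{main2} and two consequences. The proofs of the two theorems rely on none of the references.

\section{Determinant coefficients and symmetric tensors}\label{sec2}

Let $\mu$ range over the monomials of $P$, including $1$, and take a variable $t_\mu$ for each of them. Let $\mathcal I$ be the set of families $a=(a_\mu)$ of non-negative integers with sum $n$, and write $t^a=\prod_\mu t_\mu^{a_\mu}$. Define $d_a\in A_P$ by
\begin{equation}\label{def}
\det\Bigl(\sum_\mu t_\mu\,\mu(\xi')\Bigr)=\sum_{a\in\mathcal I}t^a\,d_a .
\end{equation}
Each $d_a$ can be computed using only the finitely many $t_\mu$ that occur in $t^a$. In every substitution below, all but finitely many $t_\mu$ are sent to zero.

\begin{lem}\label{orbit}
The elements $e_a=\Delta'(d_a)$, $a\in\mathcal I$, form a $\K$-basis of $D^{\sn}$.
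\end{lem}

\begin{proof}
Under $\Delta'$ the matrix in \eqref{def} becomes diagonal, so
\begin{equation}\label{diag}
\sum_a t^a e_a=\prod_{i=1}^n\ \sum_\mu t_\mu\,\mu(x_{i1},\dots,x_{im})=\Bigl(\sum_\mu t_\mu\,\mu\Bigr)^{\otimes n}.
\end{equation}
Thus $e_a$ is the sum of the tensors $\mu_1\otimes\dots\otimes\mu_n$ in which each $\mu$ appears $a_\mu$ times. These are the orbit sums of the monomial basis of $D$, and they form a basis of the invariants.
\end{proof}

\begin{lem}\label{span}
The $\K$-linear span of the $d_a$ is $C_P$.
\end{lem}

\begin{proof}
Given $f_1,\dots,f_r\in P$, with $r\ge0$, and variables $u_1,\dots,u_r$, expand
\[
(1+u_1f_1)\cdots(1+u_rf_r)=\sum_\mu c_\mu\,\mu,\qquad c_\mu\in\K[u_1,\dots,u_r].
\]
Evaluate at $\xi'$ and take determinants. By \eqref{def},
\begin{equation}\label{key}
\prod_{j=1}^r\Bigl(\sum_{k=0}^n\psi_k(f_j)\,u_j^k\Bigr)=\sum_{b\in\mathcal I}c^b\,d_b .
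\end{equation}
Comparing coefficients shows that every product $\psi_{k_1}(f_1)\cdots\psi_{k_r}(f_r)$ is a linear combination of the $d_b$. Hence $C_P$ lies in their span.

Conversely, we show that $d_a\in C_P$ by induction on $\hgt(a)=\sum_{\mu\ne1}a_\mu$. Take for $f_1,\dots,f_r$ the distinct monomials $\mu\ne1$ with $a_\mu>0$, and put $k_j=a_{f_j}$. Then $c_1=1$. Modulo terms of degree at least two in the $u_j$, we have $c_{f_j}\equiv u_j$, and $c_\mu\equiv0$ for the remaining $\mu$. So $c^b$ has no term of degree less than $\hgt(b)$. Its part of degree $\hgt(b)$ is $\prod_j u_j^{b_{f_j}}$ if $b$ is supported on $\{1,f_1,\dots,f_r\}$, and is zero otherwise. The coefficient of $u_1^{k_1}\cdots u_r^{k_r}$ in \eqref{key} therefore gives
\[
\psi_{k_1}(f_1)\cdots\psi_{k_r}(f_r)\in d_a+\sum_{\hgt(b)<\hgt(a)}\K\,d_b ,
\]
which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
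The algebra homomorphism $\Delta'$ carries the spanning family $(d_a)$ of $C_P$ to the basis $(e_a)$ of $D^{\sn}$. Hence it is an isomorphism
\begin{equation}\label{iso}
\Delta':C_P\xrightarrow{\ \cong\ }D^{\sn}=\TS^nP .
\end{equation}
Let $\alpha$ be its inverse, so that $\alpha(e_a)=d_a$. If $f=\sum c_\mu\mu$ has coefficients in any commutative $\K$-algebra, then \eqref{diag} and \eqref{def} give
\[
f^{\otimes n}=\sum_a c^ae_a,\qquad \det f(\xi')=\sum_a c^ad_a .
\]
So $\alpha$ has the required property. Taking the $c_\mu$ to be indeterminates shows that this property forces $\alpha(e_a)=d_a$, which proves uniqueness.
\end{proof}

\section{Conjugation invariants}\label{sec3}

In the next two lemmas $g=(g_{ij})$ and $h=(h_{ij})$ are $n\times n$ matrices of new indeterminates. If $\K$ is a field and $R$ is a commutative $\K$-algebra, then $\det g$ and $\det h$ are not zero divisors in $R[g,h]$, because this ring is a free module over the domain $\K[g,h]$. Identities in $R[g,h]$ may therefore be checked after inverting them.

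\begin{lem}\label{generic}
Let $\K$ be an infinite field, let $R$ be $A_P$ or $A_P/N_P$, and let $X$ be the image of $\xi$ over $R$. If $F\in A$ and $F(X)\in R^{\gl}$, then $F(g^{-1}Xg)=F(X)$ in $R[g,1/\det g]$.
\end{lem}

\begin{proof}
Multiplied by a large enough power of $\det g$, the difference is a polynomial in the $g_{ij}$ divisible by $\det g$, with coefficients in the vector space $R$. It vanishes at every matrix over $\K$, invertible or not. Since $\K$ is infinite, it is zero.
\end{proof}

\begin{lem}\label{traces}
If $\K$ is a field of characteristic zero, then $A_P^{\gl}=C_P$.
\end{lem}

\begin{proof}
Conjugation preserves characteristic polynomials, so $C_P\subset A_P^{\gl}$. Now let $\varphi=F(\xi')$ be invariant, where $F\in A$ has degree at most $l$. Let $B\subset A_P[g,h]$ be the $\K$-algebra generated by the entries of the matrices
\[
h^{\T}g,\quad h^{\T}\xi'_1g,\quad\dots,\quad h^{\T}\xi'_mg,
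\]
where $\T$ denotes transposition. By Lemma~\ref{generic},
\[
\varphi=F(g^{-1}\xi'g)=F\bigl((h^{\T}g)^{-1}\,h^{\T}\xi'g\bigr).
\]
Cramer's rule for $(h^{\T}g)^{-1}$ now gives
\begin{equation}\label{cramer}
(\det h)^l(\det g)^l\,\varphi\in B .
\end{equation}

To remove $g$ and $h$, define an $A_P$-linear map $E:A_P[g,h]\to A_P$ on monomials by
\[
E(h^\beta g^\beta)=\beta!=\prod_{i,j}\beta_{ij}!\,,\qquad E(h^\beta g^\gamma)=0\quad(\beta\ne\gamma),
\]
where $\beta,\gamma$ are matrices of exponents. Thus $E(\prod_{r=1}^N h_{v_ri_r}g_{w_rj_r})$ counts the $\sigma\in\mathfrak S_N$ with $(w_r,j_r)=(v_{\sigma(r)},i_{\sigma(r)})$ for all $r$. For $Y_1,\dots,Y_N\in\{I_n,\xi'_1,\dots,\xi'_m\}$, expanding $(h^{\T}Yg)_{ij}=\sum_{v,w}h_{vi}Y_{vw}g_{wj}$ gives
\begin{equation}\label{wick}
E\Bigl(\prod_{r=1}^N(h^{\T}Y_rg)_{i_rj_r}\Bigr)
=\sum_{\substack{\sigma\in\mathfrak S_N\\ j_r=i_{\sigma(r)}\ \forall r}}\ \ \sum_{v_1,\dots,v_N}\ \prod_{r=1}^N(Y_r)_{v_rv_{\sigma(r)}} .
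\end{equation}
The inner sum is the product, over the cycles $(r,\sigma(r),\dots)$ of $\sigma$, of the traces $\tr(Y_rY_{\sigma(r)}\cdots)$. Each of these is $\psi_1(\mu)$ for a monomial $\mu$. Hence $E(B)\subset C_P$.

Write $(\det g)^l=\sum_\beta z_\beta g^\beta$ with $z_\beta\in\mathbb Z$. Applying $E$ to \eqref{cramer} yields
\[
\kappa_l\,\varphi\in C_P,\qquad\text{where}\quad \kappa_l=\sum_\beta\beta!\,z_\beta^2 .
\]
As $\kappa_l$ is a positive integer, $\varphi\in C_P$.
\end{proof}

\begin{rem}
The map $E$ is classical. It is the algebraic form of the expectation over a complex Gaussian matrix $g$ with $h=\bar g$, and \eqref{wick} is Wick's formula. Pairing with $(\det h)^l$ amounts to Cayley's $\Omega$-process, which Hilbert used to produce invariants; see \cite[\S3.3.2]{pwein}. Deducing first fundamental theorems from that process is also an old idea, which A.~Abdesselam has expounded in diagrammatic form. Here it is applied over $A_P$ to the relation \eqref{cramer}, so that no invariant has to be lifted or polarized.
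\end{rem}

\begin{proof}[Proof of Theorem~\ref{main2}]
(a) Conjugating $\delta$ by a permutation matrix permutes the index $i$ of the $x_{ik}$. So invariants restrict to elements of $D^{\sn}$. In \eqref{def}, replace $\mu(\xi')$, for $\mu=y_1^{k_1}\cdots y_m^{k_m}$, by the ordered product $\xi_1^{k_1}\cdots\xi_m^{k_m}$. The coefficient of $t^a$ is then an element of $A^{\gl}$. Its image in $A_P^{\gl}$ is $d_a$, and its image in $D$ is $e_a$. By Lemma~\ref{orbit}, both restriction maps are onto $D^{\sn}$.

(b) This is \eqref{iso} together with Lemma~\ref{traces}.

(c) Put $R=A_P/N_P$ and let $X$ be the image of $\xi$ over $R$. Since $D$ is a domain, $\Delta'$ factors through $R$, and it maps $R^{\gl}$ onto $D^{\sn}$ exactly as in (a). Suppose that $F(X)\in R^{\gl}$ and $F(\delta)=0$. As $R$ is reduced, it suffices to show that $F(X)$ lies in every prime ideal $\mathfrak p$ of $R$.

Let $L$ be an algebraically closed field containing $R/\mathfrak p$, and let $Z$ be the image of $X$ over $L$. By Lemma~\ref{generic}, $F$ is constant on the $\mathrm{GL}(n,L)$-orbit of $Z$. The members of $Z$ commute, so this orbit contains a tuple $U$ of upper triangular matrices. For $s\in L$, let $U(s)$ be obtained by multiplying the $(i,j)$ entries, $i\le j$, by $s^{j-i}$. If $s\neq0$, then $U(s)$ is conjugate to $U$ by $\diag(s,s^2,\dots,s^n)$. The polynomial $s\mapsto F(U(s))$ is therefore constant, with value $F(Z)$. But $U(0)$ is diagonal, so $F(Z)=F(U(0))=0$, that is, $F(X)\in\mathfrak p$.
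\end{proof}

\subsection{The role of the characteristic}

We recover the following consequence, noted in \cite{vac,dom}.

\begin{cor}
Over a field of characteristic zero, $A_P^{\gl}$ is a domain and the natural map $A_P^{\gl}\to(A_P/N_P)^{\gl}$ is an isomorphism.
\end{cor}

\begin{proof}
By Theorem~\ref{main2}, restriction identifies both rings with $D^{\sn}$.
\end{proof}

\begin{rem}
Apart from ensuring that $\K$ is infinite, characteristic zero served only to divide by $\kappa_l$. Let $\Omega=\det(\partial/\partial g_{ij})$. Cayley's identity \cite{css} states that
\[
\Omega(\det g)^s=s(s+1)\cdots(s+n-1)(\det g)^{s-1}
\]
for $s\ge1$. Hence
\[
\kappa_l=\Omega^l(\det g)^l=\prod_{s=1}^l s(s+1)\cdots(s+n-1).
\]
Over an infinite field of characteristic $p>0$, the proof of Lemma~\ref{traces} thus shows that $\Delta':A_P^{\gl}\to D^{\sn}$ is bijective in all degrees $l\le p-n$, without passing to the reduced ring. We make no claim about injectivity in higher degrees.
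\end{rem}

\end{document}
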